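\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title[Berry--Esseen inequalities for unbounded observables]{Berry--Esseen inequalities for unbounded observables over sequences of expanding maps}
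\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-uniform Berry--Esseen inequality for the sums
$S_n=\sum_{j<n}f_j\circ T_{j-1}\circ\cdots\circ T_0$, where the $T_j$ are expanding maps and the $f_j$ may be unbounded. The error is a Lyapunov fraction, and the growth of the variance is unrestricted. For observables of uniformly bounded variation we recover the theorem of Dolgopyat and Hafouta. For piecewise monotone observables we obtain the inequalities of Esseen, Nagaev and Bikelis under the same moment assumptions as for independent summands.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rates in the CLT for non-autonomous systems}
Let $\eta_j$ be independent centered random variables whose sum has variance $\sigma^2$, and let $F$ be the distribution function of the normalized sum. Put $\jx=1+|x|$. Bikelis' inequality \cite{Bi} (see also \cite[Chapter 5]{Pe}) states that
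\begin{equation}\label{classical}
|F(x)-\Phi(x)|\le C\sum_j\E\min\Big(\frac{\eta_j^2}{\sigma^2\jx^2},\frac{|\eta_j|^3}{\sigma^3\jx^3}\Big).
\end{equation}
It contains Lindeberg's CLT, Esseen's bound $C\sigma^{-3}\sum\E|\eta_j|^3$, and Nagaev's non-uniform version of that bound. It also gives the rate $K/\sigma$ when $|\eta_j|\le K$.

For sums $S_n=\sum_{j<n}f_j\circ T_{j-1}\circ\cdots\circ T_0$ over a sequence of expanding maps, the CLT is due to Conze and Raugi \cite{CR}. Dolgopyat and Hafouta \cite[Theorem 3.1]{DH} found the analogue of the rate $K/\sigma$. They showed that if $\sup_j\|f_j\|_{BV}<\infty$ and $\sigma_n^2=\Var S_n\to\infty$, then
\begin{equation}\label{DHbound}
\sup_x\jx^p|F_n(x)-\Phi(x)|=O(\sigma_n^{-1})\qquad\text{for every }p.
\end{equation}
Their proof uses analytic perturbations of transfer operators and needs the uniform bound on the observables.

Less is known without that bound. Demers and Liverani \cite{DL} have a framework that admits hyperbolic maps and certain unbounded observables, with an error of order $n\sigma_n^{-3}\ln^2\sigma_n$. Hafouta and Lepp\"anen \cite{HL} obtain optimal Wasserstein rates for bounded observables, and for $\psi$-mixing sequences with four moments. In the stationary case, sharp rates under moment assumptions are known for Gibbs--Markov maps \cite{Go}, for classes of Markov chains \cite{HP}, and for functions of iid sequences with suitably summable coupling coefficients \cite{J1,J2}.

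\subsection{Our results}
We keep the assumptions of \cite{DH} on the maps and remove the boundedness assumption on the observables. Write the sequence $(f_j)$ in any way as a sum of layers $(f_j^r)$, $r\in\mathbb Z$, with $\|f_j^r\|_{BV}\le2^r$. Theorem \ref{main} says that
\[
\sup_x\jx^p|F_n(x)-\Phi(x)|\le C_p(L_3+L_p),\qquad
L_p=\sigma_n^{-p}\sum_r2^{r(p-2)}\Var(S_nf^r),\quad p\ge3.
\]
The estimate \eqref{DHbound} is the case of a single layer.

Cutting the observables at dyadic heights turns $L_p$ into the usual Lyapunov fraction. In this way we prove \eqref{classical} for piecewise monotone observables over piecewise expanding interval maps, assuming only that they are square integrable (Theorem \ref{tame}). For one map and one such observable in $L^3$ with linear variance, the rate is $n^{-1/2}$. We know of no earlier proof even of this special case. Section \ref{examples} shows that the order of the bound cannot be improved and that some regularity of the observables is necessary. The invariance principle and the higher Wasserstein distances, also studied in \cite{DH}, are not treated here.

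The main difficulty is that multiplication by $e^{itf_j}$ is not a small perturbation in $BV$ for any $t\neq0$ when $f_j$ is unbounded. We therefore use no eigenvalues. Positivity controls the twisted iterates in $L^\infty$. To control their regularity at time $k$, we approximate the $j$-th summand with an accuracy that depends on the lag $k-j$. This gives decay of the characteristic function up to the frequency $c/L_3$, with no logarithmic loss.

Several ingredients are borrowed. The martingale decomposition goes back to Gordin and is used in this setting in \cite{CR,DH}. Cutting time into blocks of fixed variance is taken from \cite{DH}. Lindeberg's method for dependent summands, with a correction for the conditional variance, is in the spirit of \cite{Rio,DMR}. Summation over layers is Marcinkiewicz's interpolation argument, and interpolation spaces were applied to rates in the CLT in \cite{Go}. Unbounded piecewise monotone observables were studied in \cite{DGM} in connection with the invariance principle.

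\subsection{The layout of the paper}
Section \ref{prelim} contains the setup, Section \ref{results} the results and Section \ref{examples} the examples. Moments are estimated in Section \ref{moments} and the characteristic function in Section \ref{char}. The proofs are completed in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Setup}
Let $(X_j,m_j)$, $j\ge0$, be probability spaces, and let $T_j:X_j\to X_{j+1}$ be measurable maps with $(T_j)_*m_j\ll m_{j+1}$. The transfer operators are defined by $m_{j+1}(w\,\cL_ju)=m_j(u\cdot w\circ T_j)$. Put
\[
T_j^k=T_{j+k-1}\circ\cdots\circ T_j,\qquad \cL_j^k=\cL_{j+k-1}\cdots\cL_j,\qquad \rho_k=\cL_0^k\one .
\]
Let $(B_j,\|\cdot\|)$ be a Banach space of real bounded functions on $X_j$. For complex functions we use $\|u\|=\sup_{|z|=1}\|\operatorname{Re}(zu)\|$. We assume that there are $D\ge1$, $\delta\in(0,1)$ and $J\ge1$ such that, for all $j$ and $k$:
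\begin{enumerate}
\item[(A1)] $\|\one\|\le D$, \ $\|u\|_\infty\le D\|u\|$, \ $\|u\circ T_j\|\le D\|u\|$, \ and $\|uw\|\le D(\|u\|_\infty\|w\|+\|w\|_\infty\|u\|)$;
\item[(A2)] $\|\cL_j^k\|\le D$, and $\|\cL_j^ku\|\le D\delta^k\|u\|$ whenever $m_j(u)=0$;
\item[(A3)] if $k\ge J$, then $\rho_k>0$ and $\|1/\rho_k\|\le D$.
\end{enumerate}
These conditions hold under the standing assumptions of \cite[Section 2]{DH}, with $\|\cdot\|=\|\cdot\|_{BV}$. Indeed, (A1) follows from (V1)--(V5) and (2.1) there, and (A2) from Theorem 2.4(i) there. Condition (A3) follows from the covering condition (SC), applied to $\one$, together with (V6).

Constants $C,c>0$ may change from line to line. They depend only on $D,\delta,J$ and on the exponents involved.

We work on the probability space $(X_0,\bbP)$ with $\bbP=m_0$. Let $\xi_k=T_0^k$. Its law is $\mu_k=\rho_km_k\le Cm_k$, and the $\sigma$-algebras $\cF_k=\sigma(\xi_k)$ decrease. A function $u$ on $X_k$ is identified with the random variable $u(\xi_k)$. We write $\|u\|_q$ for its $L^q(\mu_k)$ norm, and $u^\circ=u-\mu_k(u)$. Applying (A2) to $u^\circ\rho_j$ gives
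\begin{equation}\label{cov}
|\Cov(u(\xi_j),w(\xi_k))|\le C\delta^{k-j}\|u\|\,m_k(|w|),\qquad j\le k.
\end{equation}

\subsection{The normalized operators}\label{normal}
Fix the number $n$ of summands. Two simplifications are in force in this subsection, in Sections \ref{moments} and \ref{char}, and in \S\ref{mainproof}.

First, we merge the first $\min(J,n)$ steps into one step, and the corresponding summands into one function on $X_0$. By (A1) this changes norms by a bounded factor, and we may now assume (A3) for all $k<n$. Second, $S_n$ does not involve $T_{n-1}$, so we may take $X_n$ to be a single point. Then $\cF_n$ is trivial.

Let $P_ju=\cL_j(u\rho_j)/\rho_{j+1}$, with $P_{n-1}u=\mu_{n-1}(u)$, and let $P_j^k=P_{j+k-1}\cdots P_j$. Then $\E[u(\xi_j)|\cF_{j+k}]=(P_j^ku)(\xi_{j+k})$, and (A1)--(A3) give
\begin{equation}\label{decay}
\|P_j^ku-\mu_j(u)\|\le C\delta^k\|u\|.
\end{equation}

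\begin{lemma}\label{calculus}
There is $\gamma\ge1$ such that, after increasing $\delta<1$, the following hold.

(i) For real $g\in B_j$ we have $\|e^{ig}-1\|\le C(\|g\|+\|g\|^\gamma)$.

(ii) If $u\in B_j$ and $\psi$ is a real Lipschitz function on the range of $u$, then
\[
\|P_j^k\psi(u)-\mu_j(\psi(u))\|_\infty\le C\Lip(\psi)\,\delta^k\|u\|.
\]
\end{lemma}

\begin{proof}
(i) For $\|g\|\le1$ use the power series. For larger $g$ iterate the inequality $\|e^{2ig}\|\le2D\|e^{ig}\|$, which follows from (A1).

(ii) We may assume $\|u\|=\Lip(\psi)=1$, so that $u$ takes values in a fixed disc. Subtract a constant from $\psi$ and extend it to a doubly periodic function on $\mathbb C$, with fixed periods and Lipschitz norm at most $C$. By Jackson's theorem there is a trigonometric polynomial $\psi_N$ of degree $N$ with $\|\psi-\psi_N\|_\infty\le C/N$. By (i), $\|\psi_N(u)\|\le CN^{\gamma+2}$. So by \eqref{decay} the left side is at most $C/N+C\delta^kN^{\gamma+2}$. Take $N=\lceil\delta^{-k/(\gamma+3)}\rceil$.
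\end{proof}

\section{Main results}\label{results}

Assume (A1)--(A3). Let $f_j\in L^1(m_j)$, $0\le j<n$, be real functions, and set
\[
S_nf=\sum_{j=0}^{n-1}f_j\circ T_0^j,\qquad\sigma_n^2=\Var(S_nf),\qquad F_n(x)=\bbP(S_nf-\E S_nf\le\sigma_nx).
\]
We always suppose that $0<\sigma_n<\infty$. As usual, $\Phi$ is the standard normal distribution function.

\begin{definition}
A \emph{layering} of $(f_j)$ is a representation $f_j=\sum_{r\in\mathbb Z}f_j^r$, convergent in $L^1(m_j)$, with real $f_j^r\in B_j$ and $\|f_j^r\|\le2^r$. Its \emph{Lyapunov fractions} are
\[
L_p=\sigma_n^{-p}\sum_{r\in\mathbb Z}2^{r(p-2)}\Var(S_nf^r).
\]
\end{definition}

\begin{theorem}\label{main}
For every $p\ge3$, every $n$ and every layering,
\[
\sup_{x\in\R}\jx^p|F_n(x)-\Phi(x)|\le C_p(L_3+L_p).
\]
\end{theorem}

If $K=\sup_j\|f_j\|<\infty$, one layer suffices, and $L_p\le(2K/\sigma_n)^{p-2}$. This gives \eqref{DHbound}. The other two parts of \cite[Theorem 3.1]{DH}, on $\|F_n-\Phi\|_{L^q}$ and on expectations of test functions, follow from a weighted bound by integration, and so they extend as well.

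The next statement involves no choice of layers. Let
\[
e_j(y)=\inf\{m_j(|f_j-b|):b\in B_j,\ \|b\|\le y\},\qquad
\Lambda_p(K)=\sigma_n^{-p}\sum_{j<n}\int_K^\infty y^{p-2}e_j(y)\,dy .
\]
If $\|b\|$ were replaced by $\|b\|_\infty$, the integral over $(0,\infty)$ would equal $m_j(|f_j|^p)/(p(p-1))$.

\begin{corollary}\label{approx}
For $p\ge3$ and $0\le K\le\sigma_n$,
\[
\sup_x\jx^p|F_n(x)-\Phi(x)|\le C_p\big(K/\sigma_n+\Lambda_3(K)+\Lambda_p(K)\big).
\]
\end{corollary}

Write $\tau_yf=\max(-y,\min(f,y))$. We call $f$ \emph{$A$-tame} if $\|\tau_yf\|\le Ay$ for all $y>0$. For tame observables only ordinary moments appear.

\begin{theorem}\label{tame}
Let all the $f_j$ be $A$-tame. Then, with constants that also depend on $A$:

(i) For $p\ge3$ and $0\le K\le\sigma_n/A$,
\[
\sup_x\jx^p|F_n(x)-\Phi(x)|\le C_p\Big(\frac K{\sigma_n}+\sum_{j<n}\int_{\{|f_j|>K\}}\Big(\frac{|f_j|^3}{\sigma_n^3}+\frac{|f_j|^p}{\sigma_n^p}\Big)dm_j\Big).
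\]

(ii) If $f_j\in L^2(m_j)$ for all $j$, then for every $x$,
\[
|F_n(x)-\Phi(x)|\le C\sum_{j<n}\int\min\Big(\frac{f_j^2}{\sigma_n^2\jx^2},\frac{|f_j|^3}{\sigma_n^3\jx^3}\Big)dm_j .
\]
\end{theorem}

By (ii), Lindeberg's condition implies the CLT. Also, for $2<p\le3$ the error is at most $C\jx^{-p}\sigma_n^{-p}\sum_jm_j(|f_j|^p)$. This is $O(\jx^{-p}n^{1-p/2})$ when the $p$-th moments are bounded and $\sigma_n^2\ge cn$.

\section{Examples}\label{examples}

\subsection{Piecewise expanding maps}
Take the interval maps of \cite[\S4.1]{DH}. They are piecewise $C^2$ and uniformly expanding, with uniform bounds on the branches and a uniform covering property. Here $B_j=BV[0,1]$ and $m_j$ is Lebesgue measure. Suppose that $[0,1]$ splits into at most $q$ intervals on each of which $f$ is monotone. Then $f$ is $4q$-tame, however singular it is. So Theorem \ref{tame} applies to every sequence of such functions, and the intervals may depend on $j$.

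For the multidimensional maps of \cite[\S4.2]{DH}, $B_j$ is defined by an oscillation seminorm. Indicators of convex sets have uniformly bounded norms in this space. Since $\tau_yf=-y+\int_{-y}^y\one_{\{f>s\}}ds$, a function with convex superlevel sets is tame. An example is $|x-z|^{-\beta}$ with $\beta>0$.

\subsection{Smooth expanding maps}
For uniformly expanding maps of $\mathbb T^d$ with uniform $C^2$ bounds, one can take $B_j=C^\alpha$ with any $\alpha\in(0,1]$; see \cite[\S4.3.1]{DH}. Suppose that for some $q>p\ge3$ and $\beta>0$,
\[
m_j(|f_j|^q)\le1,\qquad m_j(|f_j(\cdot+h)-f_j|)\le|h|^\beta .
\]
For $y\ge1$, mollify $\tau_yf_j$ at the scale $y^{-(q-1)/\beta}$. This gives $e_j(Cy^{1+\alpha(q-1)/\beta})\le Cy^{1-q}$. If $\alpha$ is small, the integrals $\int_0^\infty y^{p-2}e_j(y)dy$ are therefore bounded. Corollary \ref{approx} then gives the bound $Cn(\sigma_n^{-3}+\sigma_n^{-p})$.

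\subsection{Sharpness}
Let $T_jx=3x\bmod1$, $\varphi=\one_{[0,1/3)}-\frac13$ and $f_j=c_j\varphi$, where the $c_j\ge0$ are arbitrary. Normalize so that $\sigma_n=1$. Theorem \ref{tame} bounds $\sup|F_n-\Phi|$ by $C\sum c_j^3$, and the reverse inequality also holds (compare \cite{HB}).

Indeed, the summands are independent, $\sum c_j^2=9/2$, and $\varphi$ has a positive third moment. Expanding the logarithm of each factor gives $\operatorname{Im}\E e^{itS_nf}\le-ct^3\sum c_j^3$ for $0<t\le t_0$, with absolute $c,t_0>0$. Fix a smooth nonzero $\chi\ge0$ supported in $(0,t_0)$, and let $h(y)=\int\chi(t)\sin(ty)dt$. Then $\int h\,d\Phi=0$, so
\[
c\sum c_j^3\le|\E h(S_nf)|\le\|h'\|_{L^1}\sup|F_n-\Phi|.
\]

Moments alone do not suffice. For the same map $T$ take $f_j=\varphi\circ T^{n-j}$. Then $S_nf=n\,\varphi\circ T^n$ takes two values, although $\sigma_n^{-3}\sum_jm_j(|f_j|^3)=O(n^{-2})$.

\section{Moment estimates}\label{moments}

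\subsection{Martingale representation of the layers}
For a sequence $d=(d_k)_{k<n}$ with $d_k\in B_k$, put
\[
[d]_q=\Big(\sum_k\|d_k\|_q^q\Big)^{1/q},\qquad(\cG d)_k=\sum_{j<k}P_j^{k-j}d_j^\circ\quad(0\le k\le n).
\]
Note that $(\cG d)_0=0$, $(\cG d)_n=0$ and $(\cG d)_{k+1}=P_k(d_k^\circ+(\cG d)_k)$.

\begin{lemma}\label{green}
If $\sup_k\|d_k\|\le y$ and $1\le q_0<q$, then $\|(\cG d)_k\|\le Cy$ and $[\cG d]_q^q\le Cy^{q-q_0}[d]_{q_0}^{q_0}$.
\end{lemma}

\begin{proof}
Fix a lag $m$. The terms of the sequence $(P_{k-m}^md_{k-m}^\circ)_k$ have norm at most $C\delta^my$ by \eqref{decay}. Its $[\,\cdot\,]_{q_0}$ norm is at most $2[d]_{q_0}$ by Jensen's inequality. Hence the $q$-th power of its $[\,\cdot\,]_q$ norm is at most $C(\delta^my)^{q-q_0}[d]_{q_0}^{q_0}$. Sum over $m$ by Minkowski's inequality.
\end{proof}

A \emph{layered array} consists of scales $y_r=2^ry_0>0$ and real functions $M_k^r\in B_k$, for $0\le k<n$ and $r\in\mathbb Z$, such that $P_kM_k^r=0$ and $\|M_k^r\|\le y_r$. For such an array we write
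\[
M_k=\sum_rM_k^r,\quad Y_k=\sum_{l\ge k}M_l,\quad s_k=\|M_k\|_2^2,\quad
\ell_k=\sum_ry_r\|M_k^r\|_2^2,\quad\lambda_p=\sum_ry_r^{p-2}[M^r]_2^2 .
\]
We require that $\lambda_3=\sum_k\ell_k<\infty$. The series for $M_k$ then converges in $L^2$, and $(Y_k)$ is a reverse martingale with $Y_n=0$. By the triangle inequality, for every $z>0$,
\begin{equation}\label{tail}
\Big\|\sum_{y_r\le z}M_k^r\Big\|\le2z,\qquad
\Big\|\sum_{y_r>z}M_k^r\Big\|_2\le C\sqrt{\ell_k/z},\qquad
\Big\|\sum_k\sum_{y_r>z}M_k^r\Big\|_2\le C\sqrt{\lambda_3/z}.
\end{equation}
We call the array \emph{bounded} if $M^r=0$ for all large $r$.

Given a layering with $L_3<\infty$, define
\begin{equation}\label{array}
M_k^r=\sigma_n^{-1}\big((f_k^r)^\circ+(\cG f^r)_k-(\cG f^r)_{k+1}\circ T_k\big).
\end{equation}
By Lemma \ref{green} this is a layered array with $y_r=C2^r/\sigma_n$. The sum $\sum_kM_k^r$ equals $(S_nf^r-\E S_nf^r)/\sigma_n$. So $Y_0$ has distribution function $F_n$, and by orthogonality $\lambda_p=C^{p-2}L_p$.

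\subsection{Summation over layers and the quadratic variation}

\begin{lemma}\label{sum}
Let $0<q<p<q'$, and let $a_r>0$ satisfy $a_{r+1}\ge2a_r$. Then for all numbers $z_r$,
\[
\Big(\sum_r|z_r|\Big)^p\le C\sum_r\big(a_r^{p-q}|z_r|^q+a_r^{p-q'}|z_r|^{q'}\big).
\]
If $|z_r|\le Ca_r$, the second term may be omitted.
\end{lemma}

\begin{proof}
Call the sum on the right $\Sigma$. For $a_r\le\Sigma^{1/p}$ use $|z_r|\le\Sigma^{1/q'}a_r^{1-p/q'}$. For the other $r$ use $|z_r|\le\Sigma^{1/q}a_r^{1-p/q}$. Both geometric sums are at most $C\Sigma^{1/p}$.
\end{proof}

With $p=3$ and $q=2$ we obtain
\begin{equation}\label{third}
s_k^{3/2}\le\|M_k\|_3^3\le C\ell_k .
\end{equation}
For a bounded array put $w=\cG(M^2)$. Then $w_0=w_n=0$ and
\begin{equation}\label{wrec}
\E[M_k^2+w_k\,|\,\cF_{k+1}]=s_k+w_{k+1}.
\end{equation}

\begin{proposition}\label{quad}
For a bounded array, the functions
\[
\nu_k=|M_k|^3+|w_k|^{3/2}+|w_{k+1}\circ T_k|^{3/2}+s_k^{3/2}
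\]
satisfy $\sum_k\E\nu_k\le C\lambda_3$.
\end{proposition}

\begin{proof}
By \eqref{third} it remains to bound $[w]_{3/2}$. We have $w=w^{(0)}+2\sum_{m\ge1}w^{(m)}$, where $w^{(m)}=\sum_r\cG(M^rM^{r-m})$. Fix $m$ and write $s=r-m$. The functions $M_k^rM_k^s$ have norm at most $Cy_ry_s$. Apply Lemma \ref{sum} with $a_r=y_ry_s$, $p=3/2$ and $q=4/3$, and then Lemma \ref{green} with $q_0=6/5$. This gives
\[
[w^{(m)}]_{3/2}^{3/2}\le C\sum_r(y_ry_s)^{1/6}[\cG(M^rM^s)]_{4/3}^{4/3}\le C\sum_r(y_ry_s)^{3/10}[M^rM^s]_{6/5}^{6/5}.
\]
Since $|M_k^s|\le Cy_s$, we have pointwise
\[
(y_ry_s)^{3/10}|M_k^rM_k^s|^{6/5}\le C(y_s/y_r)^{3/10}\big(y_r|M_k^r|^2\big)^{3/5}\big(y_s|M_k^s|^2\big)^{2/5}.
\]
By Young's inequality, $[w^{(m)}]_{3/2}^{3/2}\le C2^{-3m/10}\lambda_3$. Now sum over $m$ by Minkowski's inequality.
\end{proof}

\subsection{A Rosenthal inequality}

\begin{proposition}\label{ros}
(i) Let $N_k\in B_k$ be real, with $P_kN_k=0$ and $\|N_k\|\le y$, and put $V=[N]_2^2$. Then for every integer $m\ge1$,
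\[
\E\max_k\Big|\sum_{l\ge k}N_l\Big|^{2m}\le C_mV(V+y^2)^{m-1}.
\]

(ii) For a layered array and $p\ge3$, we have $\E\max_k|Y_k|^p\le C_p(\|Y_0\|_2^p+\lambda_p)$.
\end{proposition}

\begin{proof}
(i) We use Garsia's energy argument. By \eqref{decay}, $\E[\sum_{j\le k}N_j^2|\cF_k]\le V+Cy^2$. Also
\[
\Big(\sum_kN_k^2\Big)^m\le m!\sum_{k_1\ge\dots\ge k_m}N_{k_1}^2\cdots N_{k_m}^2 .
\]
Conditioning successively, we see that the mean of the right side is at most $m!\,V(V+Cy^2)^{m-1}$. Apply the Burkholder--Davis--Gundy inequality.

(ii) By Doob's inequality it suffices to treat $Y_0$. Let $z^p=\|Y_0\|_2^p+\lambda_p$, $W_r=\sum_kM_k^r$ and $V_r=\E W_r^2$. If $y_r>z$, then $V_r\le z^py_r^{2-p}\le y_r^2$. Hence $\sum_{y_r>z}V_r^{1/2}\le Cz$, and $\sum_{y_r\le z}W_r$ has variance at most $Cz^2$. By (i) and \eqref{tail}, its $L^p$ norm is at most $Cz$. For the other layers use Lemma \ref{sum} with $q=2$ and $q'=2m>p$, and then (i):
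\[
\E\Big(\sum_{y_r>z}|W_r|\Big)^p\le C\sum_{y_r>z}\big(y_r^{p-2}V_r+y_r^{p-2m}\,V_r\,y_r^{2m-2}\big)\le C\lambda_p.\qedhere
\]
\end{proof}

\section{The characteristic function}\label{char}

Let $0<L\le L_0$, where $L_0$ is a small constant. We call a layered array \emph{$L$-regular} if
\[
\sum_ks_k=1,\qquad\lambda_3\le8L,\qquad M^r=0\ \text{ whenever }y_r>2L^{-5}.
\]
For such an array, $\|M_k\|$ and $\|w_k\|$ are at most $L^{-C}$. This section proves the following estimate.

\begin{proposition}\label{fourier}
There is $c_0>0$ such that for every $L$-regular array and all $|t|\le c_0/L$,
\[
|\E e^{itY_0}-e^{-t^2/2}|\le CL|t|^3e^{-c|t|}+CL^3 .
\]
\end{proposition}

\subsection{A Lindeberg identity}
Consider a bounded array. Let $Z_k$ be centered normal variables with variances $s_k$, independent of each other and of $\cF_0$. Put $G_k=\sum_{j<k}Z_j$ and $\zeta_k=Y_{k+1}+G_k$. For a bounded function $\psi$ with three bounded continuous derivatives, set
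\[
Q(y;m,w)=\psi(y)+m\psi'(y)+\tfrac12(m^2+w)\psi''(y),
\]
\[
\cR(y;m,w)=\psi(y+m)+\tfrac12w\psi''(y+m)-Q(y;m,w).
\]
By Taylor's formula and Young's inequality,
\begin{equation}\label{taylor}
|\cR(y;m,w)|\le(|m|^3+|w|^{3/2})\sup_{0\le a\le1}|\psi'''(y+am)|.
\end{equation}

\begin{lemma}\label{lind}
Let $E_0\subset E_1\subset\dots\subset E_n=X_0$, with $E_k\in\cF_k$. Then $\E[\psi(Y_0)\one_{E_0}]-\E\psi(G_n)$ equals
\[
\sum_{k<n}\E\Big[\cR(\zeta_k;M_k,w_k)\one_{E_k}-\cR(\zeta_k;Z_k,w_{k+1})\one_{E_{k+1}}-Q(\zeta_k;M_k,w_k)\one_{E_{k+1}\setminus E_k}\Big].
\]
\end{lemma}

\begin{proof}
Let $\Psi_k=\psi(Y_k+G_k)+\frac12w_k\psi''(Y_k+G_k)$. Then $\Psi_0=\psi(Y_0)$ and $\Psi_n=\psi(G_n)$. Moreover,
\[
\Psi_k=(Q+\cR)(\zeta_k;M_k,w_k),\qquad\Psi_{k+1}=(Q+\cR)(\zeta_k;Z_k,w_{k+1}).
\]
By \eqref{wrec}, the two $Q$ terms have the same conditional mean given $\cF_{k+1}$ and $G_k$. Now sum the differences $\E[\Psi_k\one_{E_k}-\Psi_{k+1}\one_{E_{k+1}}]$ over $k$.
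\end{proof}

Taking all $E_k=X_0$ and using Proposition \ref{quad}, we get
\begin{equation}\label{smooth}
|\E\psi(Y_0)-\E\psi(G_n)|\le C\lambda_3\sup|\psi'''|.
\end{equation}

\subsection{Twisted iterates}

\begin{lemma}\label{twist}
There is $\delta_1\in[\delta,1)$ with the following property. Let $g_j\in B_j$ be real and let $u\in B_a$. Define $u_a=u$ and $u_{j+1}=P_j(e^{ig_j}u_j)$. Then for $k\ge a$,
\begin{align}
\|u_k\|_\infty&\le\|u\|_1+C\delta^{k-a}\|u\|,\label{sup}\\
\|u_k^\circ\|&\le C\delta_1^{k-a}\|u\|+C\|u\|_\infty\sum_{a\le j<k}\delta_1^{k-j}\big(\|g_j\|+\|g_j\|^\gamma\big),\label{LY}\\
\|u_k\|&\le C\big(1+\max_j\|g_j\|^\gamma\big)\big(\|u\|_1+\delta_1^{(k-a)/2}\|u\|\big).\label{poly}
\end{align}
\end{lemma}

\begin{proof}
The $L^1$ and $L^\infty$ norms of $u_k$ do not increase with $k$. Since $|u_k|\le P_a^{k-a}|u|$, Lemma \ref{calculus}(ii) gives \eqref{sup}.

Next, $u_{j+m}=P_j^m(e^{ig}u_j)$, where $g=\sum_{l=j}^{j+m-1}g_l\circ T_j^{l-j}$. Write
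\[
e^{ig}u_j-\mu_j(u_j)=u_j^\circ+(e^{ig}-1)u_j^\circ+(e^{ig}-1)\mu_j(u_j).
\]
By \eqref{decay}, (A1) and $|e^{ig}-1|\le2$,
\[
\|u_{j+m}^\circ\|\le C_1\delta^m\big(\|u_j^\circ\|+\|u\|_\infty\|e^{ig}-1\|\big),
\]
where $C_1\ge1$ does not depend on $m$. Fix $N$ with $C_1\delta^N\le1/2$. For $m\le N$, (A1) and Lemma \ref{calculus}(i) give $\|e^{ig}-1\|\le C\sum_l(\|g_l\|+\|g_l\|^\gamma)$. Iterating over blocks of length $N$ proves \eqref{LY} with $\delta_1=2^{-1/N}$.

Finally, let $a'=\lfloor(a+k)/2\rfloor$. By \eqref{LY}, $\|u_{a'}\|\le C(1+\max\|g_j\|^\gamma)\|u\|$. Apply \eqref{LY} again from time $a'$, and bound $\|u_{a'}\|_\infty$ by \eqref{sup}. This gives \eqref{poly}.
\end{proof}

\subsection{Proof of Proposition \ref{fourier}}
By symmetry we may assume $t\ge0$, and by \eqref{smooth} we may assume $t\ge7$.

\smallskip
\emph{Step 1: reduction to one function.} Let $\bar s_k=\sum_{j<k}s_j$. For $\psi(y)=e^{ity}$ and all $E_k=X_0$, Lemma \ref{lind} reads
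\[
\E e^{itY_0}-e^{-t^2/2}=\sum_ke^{-t^2\bar s_k/2}\,\E[R_ke^{itY_{k+1}}].
\]
Here
\[
R_k=\big(1-\tfrac12t^2w_k\big)e^{itM_k}-itM_k+\tfrac12t^2(M_k^2+w_k-s_k-w_{k+1})-\big(1-\tfrac12t^2w_{k+1}\big)e^{-t^2s_k/2}
\]
is viewed as a function on $X_k$. By \eqref{taylor} we have $|R_k|\le Ct^3\nu_k$. By Lemma \ref{calculus}(i) we have $\|R_k\|\le L^{-C}$.

Let $k_0$ be the first index with $\bar s_{k_0}\ge1/2$. The terms with $k\ge k_0$ contribute at most $CLt^3e^{-t^2/4}$. For $k\ge k_0$ define a function $U_k$ on $X_k$ by
\[
U_k=\sum_{j<k_0}e^{-t^2\bar s_j/2}\,\E\Big[R_j\exp\Big(it\sum_{j<l<k}M_l\Big)\Big|\cF_k\Big].
\]
The terms with $k<k_0$ add up to the number $U_n$. We have $U_{k+1}=P_k(e^{itM_k}U_k)$ and $\|U_{k_0}\|_1\le CLt^3$. Applying \eqref{poly} to each $P_jR_j$ and summing over $j$ gives
\begin{equation}\label{apriori}
\|U_k\|\le L^{-C}\qquad(k_0\le k\le n).
\end{equation}
It remains to show that $|U_n|\le Ce^{-ct}\|U_{k_0}\|_1+CL^3$.

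\smallskip
\emph{Step 2: choice of windows.} Put $\theta=\delta_1^{1/(4\gamma)}$ and $\ell_k^*=\sum_{j\le k}\theta^{k-j}\ell_j$, with $\ell_n=0$. Then $\sum_k\ell_k^*\le CL$. By \eqref{third}, $s_k\le CL^{2/3}$, so $\sum_{k\ge k_0}s_k\ge1/3$.

Starting at $k_0$, cut time into consecutive intervals $I=[a,b)$, closing each one as soon as $\sum_{k\in I}s_k\ge4/t^2$. The unused remainder has variance less than $4/t^2\le1/12$. Let $\omega(I)=\sum_{k=a}^b\ell_k^*$, so that $\sum_I\omega(I)\le CL$. Call $I$ \emph{good} if $t^3\omega(I)\le\eta$. The constant $\eta\in(0,1)$ will be fixed in Step 4.

By \eqref{third}, the variance of $I$ is at most $4/t^2+C\omega(I)^{2/3}$. For a good interval this is at most $C/t^2$. For any other interval it is at most $Ct\,\omega(I)/\eta$. So the intervals that are not good have total variance at most $CtL/\eta$. This is at most $1/12$ if $c_0$ is small in terms of $\eta$. Hence there are at least $ct^2$ good intervals.

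By H\"older's inequality and \eqref{third}, every interval satisfies $4/t^2\le C|I|^{1/3}L^{2/3}$. Thus $|I|\ge\max(1,ct^{-6}L^{-2})$. Considering $t\ge L^{-1/3}$ and $t<L^{-1/3}$ separately, we see that any $\lceil t\rceil$ intervals have total length at least $cL^{-1/3}$.

Select every $(\lceil t\rceil+1)$-th good interval, and call the selected intervals \emph{windows}. There are at least $ct-1$ windows. Each starts at least $cL^{-1/3}$ steps after the end of the preceding one, or after $k_0$ if it is the first.

\smallskip
\emph{Step 3: $U$ is nearly constant at both ends of a window.} Let $[a,b)$ be a window. Let $a_0$ be the end of the preceding window, or $k_0$, and let $a_1=\lfloor(a_0+a)/2\rfloor$. By \eqref{sup} and \eqref{apriori},
\[
\alpha:=\|U_{a_1}\|_\infty\le\|U_{a_0}\|_1+CL^3 .
\]
We claim that
\begin{equation}\label{flat}
\|U_k^\circ\|_1\le C\eta^{1/3}\alpha+CL^3\qquad\text{for }k\in\{a,b\}.
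\end{equation}
Fix such a $k$. For $a_1\le j<k$ set
\[
z_j=t^{-1}\eta^{1/3}\theta^{-2(k-j)},\qquad\widehat M_j=\sum_{y_r\le z_j}M_j^r .
\]
Since the window is good, $t^3\ell_j\le\eta\theta^{-(k-j)}$. So \eqref{tail} gives
\[
\|t\widehat M_j\|+\|t\widehat M_j\|^\gamma\le C\eta^{1/3}\delta_1^{-(k-j)/2},\qquad
t\|M_j-\widehat M_j\|_1\le C\eta^{1/3}\theta^{(k-j)/2}.
\]
Let $\widehat U_k$ be obtained from $U_{a_1}$ by twisting with $t\widehat M_j$ in place of $tM_j$. The first bound, together with \eqref{LY} and \eqref{apriori}, gives $\|\widehat U_k^\circ\|\le C\eta^{1/3}\alpha+CL^3$. The second bound gives
\[
\|U_k-\widehat U_k\|_1\le\alpha t\sum_j\|M_j-\widehat M_j\|_1\le C\eta^{1/3}\alpha .
\]
This proves \eqref{flat}.

\smallskip
\emph{Step 4: contraction.} Apply \eqref{smooth} to the array that equals $M$ on $[a,b)$ and vanishes elsewhere. We get $|\E e^{it(Y_a-Y_b)}|\le e^{-2}+C\eta$. Also $\mu_b(U_b)=\E[U_ae^{it(Y_a-Y_b)}]$ and $|\mu_a(U_a)|\le\alpha$. Hence, by \eqref{flat},
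\[
\|U_b\|_1\le\|U_b^\circ\|_1+\|U_a^\circ\|_1+\alpha(e^{-2}+C\eta)\le(e^{-2}+C\eta^{1/3})\alpha+CL^3 .
\]
The constants here do not depend on $\eta$. Fix $\eta$ so that $e^{-2}+C\eta^{1/3}\le1/2$. Then $\|U_b\|_1\le\frac12\|U_{a_0}\|_1+CL^3$. Iterating over all windows gives $|U_n|\le Ce^{-ct}\|U_{k_0}\|_1+CL^3$, as required. \qed

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Let $Z$ be standard normal.

Consider first any layered array with $\sum s_k=1$ and $\lambda_3\le8L$, where $L\le1$. Write $M=M'+M''$, where $M'$ collects the layers with $y_r\le L^{1/3}$, and split $Y=Y'+Y''$ accordingly. By \eqref{tail}, $\|M_k'\|\le2L^{1/3}$ and $\|Y_0''\|_2\le CL^{1/3}$. So Proposition \ref{ros} gives, for every $q$,
\begin{equation}\label{split}
\E\max_k|Y_k'|^q\le C_q,\qquad\E\max_k|Y_k''|^p\le C(L+\lambda_p).
\end{equation}
The weight $\jx^p$ comes from the next lemma.

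\begin{lemma}\label{low}
Let $H$ be the primitive, vanishing at $-\infty$, of a fixed real Schwartz function. For $x\ge0$ put $\psi(y)=H(\jx(y-x))$. Then every $L$-regular array satisfies
\[
|\E\psi(Y_0)-\E\psi(Z)|\le C(L+\lambda_p)\jx^{-p}.
\]
\end{lemma}

\begin{proof}
For $x\le1$ use \eqref{smooth}. For $x>1$ apply Lemma \ref{lind} with
\[
E_k=\{\max_{l\ge k}|Y_l''|\le x/16\}.
\]
By \eqref{split}, $\bbP(E_0^c)\le C(L+\lambda_p)\jx^{-p}$.

Let $\psi_*=|\psi'|^3+|\psi''|^{3/2}+|\psi'''|$. Then $\psi_*\le C\jx^3$ everywhere, and $\psi_*\le C\jx^{-p}$ on $(-\infty,5x/8]$. Young's inequality gives
\[
|Q(\zeta_k;M_k,w_k)|\le C+C\nu_k\psi_*(\zeta_k).
\]
The sets $E_{k+1}\setminus E_k$ are disjoint subsets of $E_0^c$. So the constant term contributes at most $C\bbP(E_0^c)$ to the sum in Lemma \ref{lind}.

By \eqref{taylor}, every remaining term is at most $C(\nu_k+|Z_k|^3)$ times a value of $\psi_*$. This value is taken between $\zeta_k$ and $\zeta_k+M_k$ on $E_k$, or between $\zeta_k$ and $\zeta_k+Z_k$ on $E_{k+1}$. On $E_{k+1}$ we have $|Y_{k+1}''|\le x/16$. On $E_k$ we also have $|M_k|\le x/8+CL^{1/3}\le x/4$. So the argument of $\psi_*$ is at most $5x/8$ unless $|Y_{k+1}'|>x/4$ or $|G_k|+|Z_k|>x/16$.

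The normal variables are independent of the dynamics and have Gaussian tails. Together with Proposition \ref{quad}, this gives
\begin{equation}\label{almost}
|\E\psi(Y_0)-\E\psi(Z)|\le C(L+\lambda_p)\jx^{-p}+C\jx^3\sum_k\E\big[\nu_k\one_{\{|Y_{k+1}'|>x/4\}}\big].
\end{equation}

Let $\tau$ be the largest $l$ with $|Y_l'|>x/8$, when such an $l$ exists. Then $\{\tau=l\}\in\cF_l$. The increments of $Y'$ are at most $CL^{1/3}$. So $|Y_{k+1}'|>x/4$ forces $\tau$ to exist and $k\le\tau-cL^{-1/3}$.

Each nonconstant summand of $\nu_k$ is a Lipschitz function of an element of $B_k$, and the norms and Lipschitz constants involved are at most $L^{-C}$. By Lemma \ref{calculus}(ii),
\[
\E\Big[\sum_{k\le l-cL^{-1/3}}\nu_k\,\Big|\,\cF_l\Big]\le\sum_k\E\nu_k+L^{-C}\delta^{cL^{-1/3}}\le CL .
\]
Hence the sum in \eqref{almost} is at most $CL\,\bbP(\max_l|Y_l'|>x/8)$. By \eqref{split} this is at most $CL\jx^{-p-3}$.
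\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $L_3$ and $L_p$ are finite. Take the array \eqref{array} and put $L=\lambda_3$. We bound $|\bbP(Y_0>x)-\bbP(Z>x)|$ for $x\ge0$. The same argument works for $\bbP(Y_0\ge x)$, so negative $x$ follow on changing signs.

If $L>L_0$, use Markov's inequality and Proposition \ref{ros}(ii). If $L\le L_0$ and $\jx>L^{-1/p}$, then \eqref{split} with $q=2p$ gives
\[
\bbP(|Y_0|\ge x)\le C\jx^{-2p}+C(L+\lambda_p)\jx^{-p}\le C(L+\lambda_p)\jx^{-p},
\]
and the normal tail obeys the same bound. So we may assume that
\begin{equation}\label{range}
L\le L_0,\qquad L\le\jx^{-p}.
\end{equation}

Fix a real even Schwartz function $\chi$ whose Fourier transform $\hat\chi$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Let $H(y)=\int_{-\infty}^y\chi$ and $h=C\chi^2*\langle\cdot\rangle^{-p-2}$. Then $h$ is Lipschitz and comparable to $\langle y\rangle^{-p-2}$, and $\hat h$ is supported in $[-2,2]$. If $C$ is large, $|H-\one_{(0,\infty)}|\le h$. Put
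\[
\Omega=\frac{c_0}{2L},\qquad\psi^\pm(y)=(H\pm h)(\Omega(y-x)).
\]
Then $\psi^-\le\one_{(x,\infty)}\le\psi^+$, and $\Omega\ge\jx$ if $L_0$ is small. The normal density at $x+u/\Omega$ is at most $C\jx^{-p}\langle u\rangle^p$, so
\[
\E(\psi^+-\psi^-)(Z)\le C\Omega^{-1}\jx^{-p}\le CL\jx^{-p}.
\]
It is therefore enough to bound $|\E\psi^\pm(Y_0)-\E\psi^\pm(Z)|$.

Delete the layers with $y_r>L^{-5}$ and rescale to variance one. By \eqref{tail} this changes $Y_0$ by at most $CL^3$ in $L^2$. The functions $\psi^\pm$ are $C/L$-Lipschitz, so $\E\psi^\pm(Y_0)$ changes by at most $CL^2$. The new array is $L$-regular, and its $\lambda_p$ is at most $C$ times the old one. We work with it from now on.

Let $\psi$ be as in Lemma \ref{low}. The function $\psi^\pm-\psi$ is continuous and integrable. Its Fourier transform has modulus at most
\[
\frac{|\hat\chi(t/\Omega)-\hat\chi(t/\jx)|}{|t|}+\frac{|\hat h(t/\Omega)|}\Omega
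\le\frac C{|t|}\one_{\{\jx/2\le|t|\le\Omega\}}+CL\one_{\{|t|\le2\Omega\}}.
\]
By Fourier inversion and Proposition \ref{fourier},
\[
|\E(\psi^\pm-\psi)(Y_0)-\E(\psi^\pm-\psi)(Z)|\le CL\int_{\jx/2}^\infty t^2e^{-ct}dt+CL^2\le CL\jx^{-p}+CL^2 .
\]
By \eqref{range}, $L^2\le L\jx^{-p}$. Adding the bound of Lemma \ref{low} completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{approx}}
We may assume that $K>0$, since the case $K=0$ follows by a limit, and that the right side is finite. Choose $r_0$ with $4K\le2^{r_0}<8K$, and let $\varepsilon>0$. For $r\ge r_0$ choose $b_{j,r}\in B_j$ with
\[
\|b_{j,r}\|\le2^{r-1},\qquad m_j(|f_j-b_{j,r}|)\le e_j(2^{r-1})+\varepsilon2^{-pr}.
\]
Take the layers $f_j^{r_0}=b_{j,r_0}$ and $f_j^r=b_{j,r}-b_{j,r-1}$ for $r>r_0$, and let $V_r=\Var(S_nf^r)$.

By \eqref{cov}, $V_r\le C2^r\sum_jm_j(|f_j^r|)$. Since $e_j$ is nonincreasing, for $q\in\{3,p\}$ we get
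\[
\sigma_n^{-q}\sum_{r>r_0}2^{r(q-2)}V_r\le C\Lambda_q(K),
\]
up to a term that vanishes as $\varepsilon\to0$. With the same proviso,
\[
V_{r_0}^{1/2}\le\sigma_n+\sum_{r>r_0}V_r^{1/2}\le\sigma_n+C\big(\sigma_n^3\Lambda_3(K)/K\big)^{1/2}.
\]
Since $K\le\sigma_n$, the layer $r_0$ contributes at most $C(K/\sigma_n+\Lambda_3(K))$ to each of $L_3$ and $L_p$. Apply Theorem \ref{main} and let $\varepsilon\to0$. \qed

\subsection{Proof of Theorem \ref{tame}}
(i) Tameness gives $e_j(Ay)\le m_j((|f_j|-y)_+)$. Hence
\[
\int_{AK}^\infty y^{q-2}e_j(y)\,dy\le A^{q-1}\int_{\{|f_j|>K\}}|f_j|^q\,dm_j\qquad(q\ge3).
\]
Apply Corollary \ref{approx} with $AK$ in place of $K$.

(ii) Tameness is invariant under scaling, so we may assume $\sigma_n=1$. Put $z=\jx$, and let $\beta$ be the sum on the right side. If $z^2\beta\ge c$, Chebyshev's inequality suffices. So suppose that $z^2\beta<c$, with $c$ small.

The functions $g_j=\tau_zf_j$ are $A$-tame, and
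\begin{equation}\label{trunc}
\sum_jm_j(|g_j|^3)\le z^3\beta,\qquad\bbP(S_nf\ne S_ng)\le C\beta,\qquad|\E S_nf-\E S_ng|\le Cz\beta .
\end{equation}
We claim that
\begin{equation}\label{varshift}
|\Var(S_ng)-1|\le Cz^2\beta .
\end{equation}
To see this, put
\[
d_j^r=\tau_{2^rz}f_j-\tau_{2^{r-1}z}f_j,\qquad\pi_{j,r}=m_j(|f_j|>2^{r-1}z),\qquad\beta_r=\min(4^r,8^r)\sum_j\pi_{j,r}.
\]
Then $f_j=\sum_rd_j^r$ and $g_j=\sum_{r\le0}d_j^r$ in $L^2$, and $\sum_r\beta_r\le C\beta$. Also $\|d_j^r\|\le C2^rz$ and $m_j(|d_j^r|)\le2^rz\pi_{j,r}$.

The covariance of $d_j^r$ and $d_k^s$ is bounded in modulus by $Cz^22^{r+s}$ times either of $\pi_{j,r}$ and $\pi_{k,s}$. By \eqref{cov}, one of these two bounds holds with the extra factor $\delta^{|j-k|}$. Taking a weighted geometric mean,
\[
|\Cov(d_j^r,d_k^s)|\le Cz^22^{r+s}\delta^{|j-k|/4}\pi_{j,r}^{3/4}\pi_{k,s}^{1/4}.
\]
Sum over $j$ and $k$ by H\"older's inequality. For $r\ge1$ and $s\le r$ this gives
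\[
|\Cov(S_nd^r,S_nd^s)|\le Cz^22^{-r/2}\max(2^{s/2},2^{s/4})\beta_r^{3/4}\beta_s^{1/4}\le Cz^22^{-(r-s)/4}(\beta_r+\beta_s).
\]
Summing over these pairs $(r,s)$ proves \eqref{varshift}.

Now let $x'=(x+\E S_nf-\E S_ng)/\sqrt{\Var(S_ng)}$. By \eqref{trunc} and \eqref{varshift}, $|x'-x|\le Cz^3\beta\le z/4$. So $\langle y\rangle\ge3z/4$ for every $y$ between $x$ and $x'$. Part (i), applied to $(g_j)$ with $p=3$ and $K=0$, together with \eqref{trunc}, gives
\[
|F_n(x)-\Phi(x')|\le C\beta+C\langle x'\rangle^{-3}z^3\beta\le C\beta .
\]
Finally, $|\Phi(x')-\Phi(x)|\le Cz^3\beta e^{-cz^2}\le C\beta$. \qed

\begin{thebibliography}{99}

\bibitem{Bi} A. Bikelis, \emph{Estimates of the remainder term in the central limit theorem}, Litovsk. Mat. Sb. 6 (1966), 323--346.

\bibitem{CR} J.-P. Conze and A. Raugi, \emph{Limit theorems for sequential expanding dynamical systems on $[0,1]$}, Contemp. Math. 430 (2007), 89--121.

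\bibitem{DGM} J. Dedecker, S. Gou\"ezel and F. Merlev\`ede, \emph{The almost sure invariance principle for unbounded functions of expanding maps}, arXiv:1108.5292.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Rates of convergence in the central limit theorem for martingales in the non stationary setting}, arXiv:2101.06956.

\bibitem{DL} M. F. Demers and C. Liverani, \emph{Central limit theorem for sequential dynamical systems}, arXiv:2502.07765.

\bibitem{DH} D. Dolgopyat and Y. Hafouta, \emph{Rates of convergence in CLT and ASIP for sequences of expanding maps}, arXiv:2401.08802. Numbering refers to the version of January 2024.

\bibitem{Go} S. Gou\"ezel, \emph{Characterization of weak convergence of Birkhoff sums for Gibbs--Markov maps}, Israel J. Math. 180 (2010), 1--41.

\bibitem{HL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.

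\bibitem{HB} P. Hall and A. D. Barbour, \emph{Reversing the Berry--Esseen inequality}, Proc. Amer. Math. Soc. 90 (1984), 107--110.

\bibitem{HP} L. Herv\'e and F. P\`ene, \emph{The Nagaev--Guivarc'h method via the Keller--Liverani theorem}, Bull. Soc. Math. France 138 (2010), 415--489.

\bibitem{J1} M. Jirak, \emph{Berry--Esseen theorems under weak dependence}, Ann. Probab. 44 (2016), 2024--2063.

\bibitem{J2} M. Jirak, \emph{Optimal nonuniform Berry--Esseen bound with sharp weak dependence}, arXiv:2612.00524.

\bibitem{Pe} V. V. Petrov, \emph{Limit Theorems of Probability Theory}, Oxford University Press, 1995.

\bibitem{Rio} E. Rio, \emph{Sur le th\'eor\`eme de Berry--Esseen pour les suites faiblement d\'ependantes}, Probab. Theory Related Fields 104 (1996), 255--282.

\end{thebibliography}

\end{document}
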